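\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathcal X}
\newcommand{\ot}{\otimes}
\newcommand{\ii}{\mathrm i}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{pro}{Proposition}[section]
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{rmk}[pro]{Remark}

\begin{document}

\title{\bf A short proof of the Li--Xu theorem\\ on spin Calogero-Moser systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Li and Xu on the Lax
operator of a classical dynamical $r$-matrix with spectral parameter. The
fundamental Poisson bracket relations are the classical dynamical Yang-Baxter
equation with its third tensor factor evaluated on the spin variable. The
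quasi-Lax equation follows by integrating these relations over a circle through
the pole of the $r$-matrix. The singular integral never has to be evaluated.
\end{abstract}

\noindent{\bf Une preuve courte du th\'eor\`eme de Li et Xu sur les syst\`emes
de Calogero-Moser \`a spins}

\medskip
\noindent{\bf R\'esum\'e.}
Nous red\'emontrons le th\'eor\`eme principal de Li et Xu au moyen d'une
contraction tensorielle et d'une int\'egration sur un cercle.

\medskip
\noindent{\bf Version fran\c caise abr\'eg\'ee}

\smallskip
Li et Xu \cite{LX1} associent un op\'erateur de Lax $L$ \`a toute matrice $r$
dynamique avec param\`etre spectral. Ils obtiennent ses crochets de Poisson et
son \'equation du mouvement \`a l'aide d'un alg\'ebro\"{\i}de de Lie. Feh\'er et
Pusztai \cite{FP1,FP2} ont observ\'e que les crochets se v\'erifient
directement. Nous ramenons cette v\'erification \`a une seule op\'eration:
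\'evaluer sur le spin le troisi\`eme facteur de l'\'equation de Yang-Baxter
dynamique (Proposition~\ref{pro:fpr}). Le crochet $\{L_1(z),L_2(w)\}$ \'etant
r\'egulier en $w=z$, on peut ensuite l'int\'egrer sur le cercle $|w|=|z|$. La
valeur principale qui d\'efinit l'op\'erateur $R$ appara\^{\i}t alors
d'elle-m\^eme, ce qui donne le Th\'eor\`eme~A.

\section{Introduction}

The spin Calogero-Moser systems of Gibbons and Hermsen \cite{GH} have Lax
operators whose Poisson brackets contain an extra derivative term besides the
usual commutators. This was found for $\mathfrak{sl}(N)$ by Billey, Avan and
Babelon \cite{BAB1,BAB2}. Li and Xu \cite{LX1} extended it to every classical
dynamical $r$-matrix with spectral parameter in the sense of Etingof and
Varchenko \cite{EV}. Their main result, Theorem~A of \cite{LX1}, has two parts.
The first gives the brackets of the Lax operator $L$. The second gives the
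evolution of $L$ under any invariant Hamiltonian, in terms of a singular
integral operator $R$ on the loop algebra.

The proof announced in \cite{LX1} and detailed in \cite{LX2} shows that $R$
solves a modified dynamical Yang-Baxter equation, builds a Lie algebroid from
$R$, and constructs a Poisson map into its dual. The simplest earlier argument
we know is that of Feh\'er and Pusztai \cite[Section 2]{FP1},
\cite[Proposition 1]{FP2}, and the idea of dispensing with the algebroid is
theirs. Working without spectral parameter, they split $r$ into symmetric and
skew parts and use the invariance of the symmetric part to rewrite the
Yang-Baxter equation as an operator identity. They then match this identity with
a calculation of the brackets. They point out that the same verification works
with a spectral parameter, but they do not treat the singular integral $R$.

In this Note we prove both parts of the theorem directly from the definitions.
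There are two simplifications. First, we leave the Yang-Baxter equation in
tensor form and evaluate its third factor on the spin. Its six terms then
become the terms of the bracket relation, so the splitting and the operator
identity are not needed. This step is a shortened form of the verification of
Feh\'er and Pusztai. It rests on the familiar view of a Lax operator as an
$r$-matrix with one factor acting on the spin, which appears for dynamical
$r$-matrices in \cite{ABB,F}. Second, we pair the bracket relation with the
gradient of the Hamiltonian, as is standard \cite{STS,BV}, but we do so on the
circle \emph{through} the pole of $r$. This produces $R$ exactly as it is
defined. We need no residue or boundary value formula for $R$, no skew-symmetry
of $R$, and no Yang-Baxter equation for $R$. The algebroid constructions of
\cite{LX1,LX2}, which have other uses, are neither used nor reproved.

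\section{General construction}

In this section $\g$ is any finite-dimensional complex Lie algebra, and
$i:\h\to\g$ is the inclusion of an Abelian subalgebra with basis $\{h_j\}$.
Points of $T^*\h^*\times\g^*$ are written $(q,p,\xi)$, with $q_j=\la q,h_j\ra$
and $p=\sum_j p_jh_j$. We put $\partial_j=\partial/\partial q_j$, and
$\X_v=\sum_j\la v,h_j\ra\partial_j$ for $v\in\h^*$. The Poisson bracket is the
product of the canonical bracket and the plus Lie-Poisson bracket:
\begin{equation}\label{eq:pb}
\{F,G\}=\sum_j\Big(\frac{\partial F}{\partial p_j}\,\partial_jG
-\partial_jF\,\frac{\partial G}{\partial p_j}\Big)
+\la\xi,[d_\xi F,d_\xi G]\ra .
\end{equation}
The flow of a Hamiltonian $H$ is $\dot F=\{F,H\}$. These signs are the ones for
which the formulas of \cite[Theorem A]{LX1} hold as printed.

Let $r:\h^*\times\C\to\g\ot\g$ be meromorphic. We usually abbreviate $r(q,z)$ to
$r(z)$. The zero weight and unitarity conditions are
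\begin{gather}
[r(z),\,h\ot1+1\ot h]=0\qquad(h\in\h),\label{eq:zw}\\
r^{12}(z)+r^{21}(-z)=0.\label{eq:un}
\end{gather}
With $z_{kl}=z_k-z_l$, the classical dynamical Yang-Baxter equation is
\begin{equation}\label{eq:cdybe}
\begin{split}
&\sum_j\Big(h_j^{(1)}\partial_jr^{23}(z_{23})+h_j^{(2)}\partial_jr^{31}(z_{31})
+h_j^{(3)}\partial_jr^{12}(z_{12})\Big)\\
&\quad+[r^{12}(z_{12}),r^{13}(z_{13})]+[r^{12}(z_{12}),r^{23}(z_{23})]
+[r^{13}(z_{13}),r^{23}(z_{23})]=0 .
\end{split}
\end{equation}
Its first line is the term $\mathrm{Alt}(d_\h r)$ of \cite{EV,LX1}.

Choose a basis $\{x_a\}$ of $\g$ and write $r(z)=\sum_a x_a\ot r_a(z)$. The Lax
operator, denoted $p+r_-^{\#}(q)\xi$ in \cite{LX1}, is
\begin{equation}\label{eq:L}
L(z)=p+(\mathrm{id}\ot\xi)\,r(z)=p+\sum_a\la\xi,r_a(z)\ra\,x_a .
\end{equation}
As usual, $L_1=L\ot1$ and $L_2=1\ot L$. If $L=\sum_aL^ax_a$, then
$\{L_1(z),L_2(w)\}$ means $\sum_{a,b}\{L^a(z),L^b(w)\}\,x_a\ot x_b$.

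\begin{pro}\label{pro:fpr}
If $r$ satisfies \eqref{eq:zw}--\eqref{eq:cdybe}, then
\begin{equation}\label{eq:fpr}
\begin{split}
\{L_1(z),L_2(w)\}
&=-[r^{12}(z-w),L_1(z)+L_2(w)]-\X_{i^*\xi}\,r(z-w)\\
&=-[r^{12}(z-w),L_1(z)]+[r^{21}(w-z),L_2(w)]-\X_{i^*\xi}\,r(z-w).
\end{split}
\end{equation}
\end{pro}

\begin{proof}
Take $(z_1,z_2,z_3)=(z,w,0)$ in \eqref{eq:cdybe}, replace $r^{31}(-z)$ by
$-r^{13}(z)$, and move the terms containing $r^{12}$ to the right:
\begin{multline*}
\sum_jh_j^{(1)}\partial_jr^{23}(w)-\sum_jh_j^{(2)}\partial_jr^{13}(z)
+[r^{13}(z),r^{23}(w)]\\
=-[r^{12}(z-w),\,r^{13}(z)+r^{23}(w)]-\sum_jh_j^{(3)}\partial_jr^{12}(z-w).
\end{multline*}
Now apply $\mathrm{id}\ot\mathrm{id}\ot\xi$. The left side becomes
\begin{equation}\label{eq:lhs}
\sum_jh_j\ot\partial_jL(w)-\sum_j\partial_jL(z)\ot h_j
+\sum_{a,b}\la\xi,[r_a(z),r_b(w)]\ra\,x_a\ot x_b ,
\end{equation}
which is $\{L_1(z),L_2(w)\}$ by \eqref{eq:pb} and \eqref{eq:L}. The right side
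becomes
\[
-\big[r^{12}(z-w),\,(L(z)-p)\ot1+1\ot(L(w)-p)\big]-\X_{i^*\xi}\,r(z-w),
\]
and $p$ drops out by \eqref{eq:zw}. This is the first line of \eqref{eq:fpr}.
The second line equals the first by \eqref{eq:un}.
\end{proof}

\section{Spin Calogero-Moser systems}

We now recall the setting of Theorem~A. Let $\g$ be simple and $\h$ a Cartan
subalgebra. Let $(\cdot,\cdot)$ be the Killing form and $\Omega$ its Casimir
tensor. A \emph{classical dynamical $r$-matrix with spectral parameter} is a
solution of \eqref{eq:zw}--\eqref{eq:cdybe} having a simple pole at $z=0$ with
residue $\Omega$. The variable $q$ ranges over the regular points of $r$, that
is, those for which $r-\Omega/z$ is holomorphic near $(q,0)$.

Let $L\g$ be the Lie algebra of $\g$-valued Laurent series with a pole of finite
order at $0$ that converge in some punctured disc. Then \eqref{eq:L} takes
values in $L\g$. We identify the restricted dual $L\g^*$ with $L\g$ through the
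nondegenerate invariant form
\[
\la X,Y\ra=\frac1{2\pi\ii}\oint(X(w),Y(w))\,dw ,
\]
taken over any sufficiently small circle about $0$. Differentials of functions
on $L\g$ are elements of this dual. A function $f$ is ad-invariant if
$\la df(X),[Y,X]\ra=0$ for all $X,Y$, or equivalently if
\begin{equation}\label{eq:inv}
[X,df(X)]=0\qquad(X\in L\g).
\end{equation}

For $\eta\in L\g^*$ and small $z\neq0$, the operator $R$ of \cite{LX1} is
defined by
\begin{equation}\label{eq:R}
(R_q\eta)(z)=\mathrm{p.v.}\,\frac1{2\pi\ii}\oint_{|w|=|z|}
\big(r(q,w-z),\,\eta(w)\ot1\big)\,dw .
\end{equation}
Here $(x\ot y,\eta\ot1)=(x,\eta)\,y$, and likewise
$(x\ot y,1\ot\eta)=(y,\eta)\,x$. The integrand in \eqref{eq:R} is
$\eta(w)/(w-z)$, which does not involve $q$, plus a function holomorphic in $q$
and in $w$ near the circle. Hence the principal value exists, and for fixed
$\eta$ the derivative $(\X_vR)_q\eta$ is given by \eqref{eq:R} with $\X_vr$ in
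place of $r$.

\begin{thmA}[Li--Xu \cite{LX1}]
For every classical dynamical $r$-matrix with spectral parameter, the Lax
operator \eqref{eq:L} obeys the fundamental Poisson bracket relations
\eqref{eq:fpr}. If $f$ is any smooth ad-invariant function on $L\g$, then along
the flow of $H=L^*f$,
\begin{equation}\label{eq:lax}
\frac{dL}{dt}=\big[R_q(df(L)),\,L\big]+(\X_{i^*\xi}R)_q(df(L)).
\end{equation}
\end{thmA}

\begin{proof}
The first assertion is Proposition~\ref{pro:fpr}. For the second, fix a point
$(q,p,\xi)$ and let $\eta=df(L)$ at that point. Choose $\varepsilon>0$ so that
$\eta(w)$ converges for $0<|w|<\varepsilon$ and $r$ is holomorphic at $(q,u)$
for $0<|u|<2\varepsilon$. Fix $z$ with $0<|z|<\varepsilon$, and put
\[
A(w)=\big(\{L_1(z),L_2(w)\},\,1\ot\eta(w)\big)\in\g .
\]
In \eqref{eq:lhs}, $r$ is evaluated only at $z$ and at $w$. So $A$ is
holomorphic on all of $0<|w|<\varepsilon$, \emph{including the point $w=z$}. We
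may therefore write the chain rule using the circle through $z$:
\begin{equation}\label{eq:chain}
\frac{dL(z)}{dt}=\{L(z),f\circ L\}=\frac1{2\pi\ii}\oint_{|w|=|z|}A(w)\,dw .
\end{equation}

For $w\neq z$ on this circle, compute $A(w)$ from the first line of
\eqref{eq:fpr}. The commutator with $L_2(w)$ contributes nothing, because
\[
([y,L(w)],\eta(w))=(y,[L(w),\eta(w)])=0\qquad(y\in\g)
\]
by \eqref{eq:inv}. In the other two terms, unitarity gives
$-(r(z-w),1\ot\eta(w))=(r(w-z),\eta(w)\ot1)$, and likewise for $\X_{i^*\xi}r$.
Thus
\[
A(w)=\Big[\big(r(w-z),\eta(w)\ot1\big),\,L(z)\Big]
+\big(\X_{i^*\xi}\,r(w-z),\,\eta(w)\ot1\big).
\]
Apply $\mathrm{p.v.}\,\frac1{2\pi\ii}\oint_{|w|=|z|}dw$ to both sides. Since $A$
is continuous on the circle, the left side gives the ordinary integral
\eqref{eq:chain}. By the definition \eqref{eq:R}, the right side gives
$[(R_q\eta)(z),L(z)]+((\X_{i^*\xi}R)_q\eta)(z)$. As this holds for every small
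$z\ne0$, it proves \eqref{eq:lax}.
\end{proof}

\begin{rmk}
The spin Calogero-Moser Hamiltonians arise from
$f(X)=\frac12\la X,X/z\ra$, for which $df(L)=L/z$. Wherever $\X_{i^*\xi}R=0$,
and in particular on $i^*\xi=0$, equation \eqref{eq:lax} becomes the Lax
equation $\dot L=[R_q(L/z),L]$.
\end{rmk}

\begin{rmk}
The proof of Proposition~\ref{pro:fpr} is reversible. If only unitarity is
assumed, it shows that the left side of \eqref{eq:fpr} minus the right side is
\[
[r^{12}(z-w),\,p\ot1+1\ot p]+(\mathrm{id}\ot\mathrm{id}\ot\xi)\,Y(z,w,0),
\]
where $Y(z_1,z_2,z_3)$ is the left side of \eqref{eq:cdybe}. So the part of
\eqref{eq:fpr} linear in $p$ is the zero weight condition, and the part linear
in $\xi$ is the Yang-Baxter equation. Without spectral parameter, the latter
equivalence was noted in \cite{FP1,FP2}.
\end{rmk}

\end{document}
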